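# Proved Error Rates for the Two-State Access Test Moved from Brain to Large Language Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-state access test asks whether responses to a stimulus vary along one continuum or fall into two states. Van Rooyen moved it from human EEG to a large language model and measured its errors by simulation. His procedure made no false two-state decision at twelve graded settings, but its interval failed at six, and other settings were left unassessed. We give a procedure for the same design whose error rates are proved. It compares the skewness of the responses at different stimulus strengths within each item. Its false-positive rate is at most any declared level, at every sample size and every parameter value of the audited graded family. The bound extends to a class with arbitrary noise laws. The interval for its score has guaranteed coverage. With the audited 64 items, a version covering all twelve settings has a false-positive rate of at most 0.003. That version detects a stated range of unimodal mixtures with probability at least 0.947. For small separation $\delta$, order $\delta^{-6}$ items are necessary and sufficient at non-monotone skewness profiles, and a variant attains the best possible limiting power. A further test, using four trials per item and stimulus strength, is consistent against every non-degenerate member of the audited two-state family. We report no simulations.

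## 1. Introduction

A brain test applied to a machine is useful only if we know how often it errs there. The test considered here concerns *access*, the availability of a content for report and use. Sergent et al. [2] asked whether single-trial EEG responses near threshold are *graded*, following one continuum, or *two-state*, following a mixture. Van Rooyen [1] adapted their test to a large language model (LLM). His *cross-entropy audit* counts its wrong decisions on simulated data.

That audit has three findings. The adapted procedure made no two-state decision in 1,000 datasets at each of twelve graded settings. This gives a 95% upper confidence bound of 0.003 per setting. It detected 599 of 600 two-state datasets, with lower confidence bounds of 0.909 to 0.942 per setting. Its nominal 95% interval contained the mean of the estimates in under 90% of datasets at six graded settings, and in 21.6% at the worst. The author concludes that the procedure is not ready for confirmatory use.

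We replace the measured rates by guarantees. We keep the design, the sampling unit and the scale of nats per trial. We change what the competing models are asked to predict.

**Contributions.**

1. **False positives.** The rate is bounded on the whole graded family of [1] and on a much larger nonparametric class (Theorem 1).
2. **Detection and the interval.** We prove numerical detection rates at the audited design size (Theorem 2). The interval has its nominal coverage under every generator with independent items (Theorem 3).
3. **Optimality.** A variant attains the limiting power of the best test that assumes skew-normal noise (Theorem 4). The order $\delta^{-6}$ cannot be improved even on the parametric family of [1] (Theorem 5).
4. **Completeness.** One rule is valid at every graded member and consistent at every non-degenerate two-state member (Theorem 6).

Section 2 states the problem, Section 3 gives the procedure and Section 4 relates it to other methods. Section 5 proves four lemmas, and Section 6 the results. Section 7 discusses their limits, and Section 8 concludes.

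## 2. The Problem: Error Rates Beyond the Simulated Settings

The items are $N$ independent *concepts*. Each is presented at $K$ stimulus strengths, called *doses*. A *cell* is the vector $Y_{ck}$ of the $n\ge3$ responses of concept $c$ at dose $k$. The *audited design* has $N=64$, $n=24$ and doses $0,1,2,3,4,6,8$. A concept may carry latent effects, such as its own threshold. Assumptions about its cells are always conditional on those effects.

The *audited graded family* has four members [1, Section 5.4]. In three, the trials are independent and normal, with a mean and spread that depend on the dose and possibly on the concept. In the fourth they are independent and skew-normal. The standard skew-normal density with shape $\zeta$ is $2\phi(x)\Phi(\zeta x)$, where $\phi$ and $\Phi$ are the standard normal density and distribution function. In that member $\zeta$ is an affine function of a logistic curve of the dose, so it is monotone in the dose. It is constant at the twelve simulated settings.

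In the *audited two-state family*, each trial follows a mixture of two normal laws. Three of its four members have *tied* spreads:

$$Y_{cki}=\mu_{ck}+\sigma_{ck}\,(\delta_k B_{cki}+\varepsilon_{cki}).\tag{1}$$

Here the $\varepsilon_{cki}$ are standard normal, the $B_{cki}$ are Bernoulli with *occupancy* $A_k$, and all are independent. We call $\delta_k>0$ the *separation*. We allow arbitrary $\mu_{ck}$ and $\sigma_{ck}>0$.

Counting peaks does not separate the families. At unit spread, the second derivative of the log density of (1) is $-1+\delta_k^2\operatorname{Var}(B\mid Y)$. The density is therefore log-concave whenever $\delta_k\le2$. A test valid for all log-concave cells detects such data no more often than its level.

## 3. The Shape Comparison

### 3.1. The Graded Classes

A generator belongs to the class $\mathcal G_\uparrow$ if each concept has a representation

$$Y_{cki}=T_{ck}(Z_{cki})\tag{2}$$

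with two properties.

- The noise vectors $Z_{ck}\in\mathbb R^n$ are independent and identically distributed across doses, and almost surely not constant.
- The maps $T_{ck}$ are continuous and strictly increasing, and $T_{ck}\circ T_{cj}^{-1}$ is convex for $j<k$.

The class $\mathcal G_\downarrow$ has concave in place of convex. In words, the dose may shift and rescale the response freely, and may bend it in one direction.

The noise law is arbitrary and may differ between concepts. It need have no moments, and the trials of a cell may be dependent. Affine maps $T_{ck}$ give a generator in both classes. This covers any combination of concept thresholds, concept scales, trial-level noise scales and fixed skew, with any profile of variance across doses.

### 3.2. The Procedure

The *sample skewness* of a cell is

$$g(y)=\sqrt n\,\frac{\sum_i(y_i-\bar y)^3}{\{\sum_i(y_i-\bar y)^2\}^{3/2}},$$

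with $g=0$ for a constant cell. It ignores location and scale, and $|g|\le\sqrt n$. Let $\psi(y)=y/\sqrt{1+y^2}$ for $|y|\le1/2$, and $\psi(y)=\operatorname{sign}(y)/\sqrt5$ otherwise. This function is odd and nondecreasing.

---

**Procedure 1.** Declare a level $\alpha$, a constant $\lambda>0$ and two sets $\mathcal P_{\rm fall}$, $\mathcal P_{\rm rise}$ of dose pairs $j<k$. No dose occurs twice within a set.

1. Compute $g_{ck}=g(Y_{ck})$ for every cell.
2. Compute
$$E_{\rm fall}=\prod_{c}\prod_{(j,k)\in\mathcal P_{\rm fall}}\bigl\{1+\psi\bigl(\lambda(g_{cj}-g_{ck})\bigr)\bigr\}.$$
Define $E_{\rm rise}$ likewise, from $\mathcal P_{\rm rise}$ and the contrasts $g_{ck}-g_{cj}$.
3. The *one-direction rule* decides two-state if $E_{\rm fall}\ge1/\alpha$. The *two-direction rule* does so if $\min(E_{\rm fall},E_{\rm rise})\ge1/\alpha$. Otherwise the outcome is inconclusive.
4. Report $\bar\Delta=(\log E_{\rm fall})/(NnK)$ with the interval of Theorem 3.

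---

### 3.3. The Five Components of the Decision

We declare the five components required in [1]. Hide the dose labels of a pair of cells. The two *competing models* predict which cell had the lower dose. The first gives each cell probability $1/2$. The second gives probability $\{1+\psi(\lambda(g-g'))\}/2$ to the cell with skewness $g$, where $g'$ is the skewness of the other. Thus $\bar\Delta$ is a difference of proper log scores, in nats per trial.

There is no *fitting*, so every concept is held out. The *sampling unit* is the concept. The *estimand* is the cross-entropy difference $\theta=\mathbb E\bar\Delta$. The *decision rule* is step 3.

## 4. Relation to Other Methods

Table 1 compares the closest methods.

**Table 1.** What each method establishes about false positives.

| Method | Guarantee | Restriction for this problem |
|---|---|---|
| Cross-entropy audit [1] | Simulated rates | Twelve settings inside the fitted family |
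| Universal inference [3] and its Gaffke refinement [4] | Finite-sample level | Need control of the null density at the held-out data; in (2) it is unbounded at every concept |
| Dip test [5], log-concavity tests [4,6] | Nonparametric null | Mixtures with $\delta\le2$ lie in the null |
| Mixture detection [7,8] | Asymptotic or finite-sample level | The form of the noise is specified |
| Procedure 1 | Finite-sample level, arbitrary noise | Shape may drift in one direction only |

Several ingredients are known. The convex order, and the monotonicity of skewness under it, are van Zwet's [9]. Arevalillo and Navarro studied that order for skew-normal laws [10]. We include short proofs of the versions used. Products of bets built from odd functions are a standard test of symmetry [11]. Changing skewness has been proposed as a sign of bistability in ecology [12].

Sample skewness is a classical locally best invariant test of normality [13], and the sixth-root rate for skew-normal shape is also known [14]. Equation (4) below is a form of the Bochner–Hecke identity. Theorem 4 uses Gaffke's test, recently proved valid [15]. Its efficiency for bounded means is studied in [16].

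What we add is the guarantee over the classes (2), the finite-sample detection bounds, and the matching power bound at fixed cell size. To our knowledge the four-trial separation of Theorem 6 is also new.

## 5. Methods

### 5.1. Skewness Under a Graded Generator

**Lemma 1.**

(a) If $T$ is strictly increasing and convex, then $g(T(x_1),\dots,T(x_n))\ge g(x)$.

(b) If $F_\zeta$ is the skew-normal distribution function and $\zeta>\zeta_0$, then $F_\zeta^{-1}\circ F_{\zeta_0}$ is convex.

*Proof.* (a) Assume $x$ is not constant. By linear interpolation and extension, we may take $T$ to be a convex increasing bijection of $\mathbb R$. Follow the path $x^{(s)}=(1-s)x+sT(x)$. For $s>0$ its velocity is $(x^{(s)}-x)/s$. Coordinatewise, $x$ is a concave function of $x^{(s)}$. The velocity is therefore a convex function $h$ of the standardized coordinates $z_i$ of $x^{(s)}$.

The derivative of $g$ along the path is a positive multiple of $\sum_i h(z_i)q(z_i)$, where $q(z)=z^2-gz-1$. We have $\sum_i q(z_i)=\sum_i z_iq(z_i)=0$. We may thus subtract from $h$ its chord $\ell$ through the two real roots of $q$. Convexity gives $(h-\ell)q\ge0$, so the derivative is nonnegative.

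(b) Direct integration gives $\partial_\zeta F_\zeta(x)=-2\phi(x)\phi(\zeta x)/(1+\zeta^2)$. Hence $S_\zeta=F_\zeta^{-1}\circ F_{\zeta_0}$ satisfies

$$\partial_\zeta S_\zeta=V_\zeta(S_\zeta),\qquad V_\zeta(x)=\frac{\phi(\zeta x)}{(1+\zeta^2)\Phi(\zeta x)}.$$

The ratio $\phi/\Phi$ is convex [17], so $V_\zeta$ is convex. It follows that $\log S_\zeta'(x)=\int_{\zeta_0}^{\zeta}V_s'(S_s(x))\,ds$ is nondecreasing in $x$. ∎

### 5.2. Skewness Under a Two-State Generator

**Lemma 2.** A cell (1) with occupancy $p=1-q\le1/2$ and separation $\delta$ satisfies

$$\mathbb Eg\ \ge\ m_n(p,\delta):=\frac{(n-1)(n-2)\,pq(q-p)\,\delta^3}{\sqrt n\,\bigl[n+3+\delta^2\{(n-3)(n-4)pq+n-1\}/n\bigr]^{3/2}}.\tag{3}$$

Replacing $p$ by $1-p$ reverses the sign of $\mathbb Eg$.

*Proof.* Take unit spread. Let $\Pi$ project onto the space of vectors with zero sum, which has dimension $n-1$. On that space $H(x)=\sum_ix_i^3$ is harmonic, since its Laplacian is $6(1-1/n)\sum_ix_i=0$. Given the states, $X=\Pi Y$ is normal with identity covariance and mean $\mu=\delta\Pi B$. Also $g=\sqrt nH(X)/|X|^3$. Put $\nu=|\mu|^2$.

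Weight the law of $X$ by $e^{-s|X|^2}$, and put $u=1/(1+2s)$. The result is $\mathcal N(u\mu,uI)$, with total mass $u^{(n-1)/2}e^{-su\nu}$. This mass times $u^j$ is the Laplace transform of the noncentral law $\chi^2_{n-1+2j}(\nu)$.

Since $H$ is harmonic, its mean under $\mathcal N(u\mu,uI)$ is $u^3H(\mu)$. The identity $x^{-r}=\Gamma(r)^{-1}\int_0^\infty s^{r-1}e^{-sx}ds$ now gives, for every mean vector $\mu$,

$$\mathbb E(g\mid\mu)=\sqrt n\,H(\mu)\;\mathbb E\bigl[\{\chi^2_{n+5}(\nu)\}^{-3/2}\bigr].\tag{4}$$

Recall that $\chi^2_d(\nu)$ is a central $\chi^2_{d+R}$, where $R$ is twice a Poisson variable of mean $\nu/2$. By Jensen's inequality, the last factor in (4) is at least

$$\bigl\{\mathbb E[(n+3+R)^{-1}]\bigr\}^{3/2}\ge(n+3+\nu)^{-3/2}.$$

Let $J=\sum_iB_i$ and $L=n-J$. Then $\nu=\delta^2JL/n$ and $H(\mu)=\delta^3JL(L-J)/n^2$. Average (4) over $J$, combining each value $J<n/2$ with $n-J$. These two values share $\nu$, and the first is at least as probable. The combined weights are therefore nonnegative. The factorial moments $\mathbb E[(J)_a(L)_b]=(n)_{a+b}\,p^aq^b$ give

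$$\mathbb E[JL(L-J)]=(n)_3\,pq(q-p),$$
$$\mathbb E[J^2L^2(L-J)]=(n)_3\,pq(q-p)\{(n-3)(n-4)pq+n-1\}.$$

Jensen's inequality for $\nu\mapsto(n+3+\nu)^{-3/2}$, with these weights, proves (3). Reflecting the data proves the last statement. ∎

The expected skewness is thus zero at occupancy zero, positive below threshold and negative above it. This holds for every separation and every $n\ge3$.

**Lemma 3.** A normal cell has $\mathbb Eg^2=v_n:=6(n-2)/\{(n+1)(n+3)\}$. For $n=24$, a cell (1) has $\mathbb E(g^2\mid J)\le3/8$ if $\delta\le2$, and $\mathbb E(g^2\mid J)\le1$ if $\delta\le3$.

*Proof.* All derivatives of $H$ are harmonic. Its Hermite expansion therefore shows that the mean of $H^2$ under $\mathcal N(u\mu,uI)$ is $\sum_{r=0}^3u^r\|\nabla^rH(u\mu)\|^2/r!$.

Put $t=\delta^2(1-2J/n)^2=\delta^2-4\nu/n$. The coordinates of $\mu$ satisfy $\mu_i^2-\nu/n=\delta(1-2J/n)\mu_i$. This gives $H(\mu)^2=t\nu^2$ and $|\nabla H(\mu)|^2=9t\nu$. Further, $\nabla^2H(\mu)=6\Pi\operatorname{diag}(\mu)\Pi$ and $\|\nabla^3H\|^2=36\sum_{i,j}\Pi_{ij}^3$. The sum is thus

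$$t\nu^2u^6+9t\nu u^5+18(1-2/n)\nu u^4+6(n-1)(n-2)u^3/n.$$

Let $f(x)=1/\{x(x+2)(x+4)\}$, so that $\mathbb E[(\chi^2_d)^{-3}]=f(d-6)$. Integrate over $s$ as in Lemma 2. At $\nu=0$ this gives $v_n$. At $n=24$ it gives

$$\mathbb E(g^2\mid J)=24\,\mathbb E\bigl[t\nu^2f(R+29)+9t\nu f(R+27)+\tfrac{33}2\nu f(R+25)+\tfrac{253}2f(R+23)\bigr].$$

Substitute $t=\delta^2-\nu/6$. Remove each factor $\nu$ by the Poisson identity $\nu\,\mathbb Eh(R)=\mathbb E[R\,h(R-2)]$. The result is $\mathbb EG_\delta(R)$, where

$$G_\delta(r)=\{3036+396r-4r(r-2)(r+5)\}f(r+23)+24\delta^2r(r+7)f(r+25).$$

This is nondecreasing in $\delta$. With $D(r)=(r+23)(r+25)(r+27)(r+29)$,

$$D(r)\{3-8G_2(r)\}=35r^4+568r^3-11606r^2-39736r+646323,$$
$$D(r)\{1-G_3(r)\}=5r^4+16r^3-2522r^2+19328r+362181.$$

At $r=0,2,\dots,10$ the first polynomial equals 646323, 525531, 346995, 158139, 19827 and 6363. For $r\ge10$ it is convex, and its derivative at 10 is 38544. It is therefore positive at every even $r\ge0$. The second is positive for $r\ge0$ because $2522^2<20\cdot362181$. ∎

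### 5.3. Weak Departures from Normality

The *direction* of a cell is $U=\Pi Y/|\Pi Y|$. It is the maximal invariant under changes of location and scale, and $g=\sqrt n\,H(U)$. Put

$$\beta_n=(n-1)(n-2)\,n^{-1/2}\,\mathbb E\bigl[(\chi^2_{n+5})^{-3/2}\bigr].$$

**Lemma 4.** Let $Y_i=\varepsilon_i+\eta B_i$. Suppose the $B_i$ are independent of the noise and are independent copies of a variable with all moments and third cumulant $\kappa_3$. As $\eta\to0$, the density of $U$ relative to the uniform law is, uniformly on the sphere,

$$1+\eta^3\kappa_3(\beta_n/v_n)\,g+O(\eta^4).$$

*Proof.* Given $\mu=\Pi B$, the density at $x$ is $\mathbb E\exp(\eta\rho\langle x,\mu\rangle-\eta^2|\mu|^2/2)$, where $\rho\ge0$ and $\rho^2\sim\chi^2_{n-1}$. This is a radial integral of a shifted normal density. For $|\eta|\le1$ its fourth derivative in $\eta$ is bounded by $C_n(1+|\mu|)^{n+2}$. We may thus expand to third order and average over $B$.

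The coefficient of $\eta^j$ is a symmetric polynomial in $x$, of degree at most $j$ and with the parity of $j$. On the sphere, $\sum_i x_i=0$ and $\sum_i x_i^2=1$. So the first coefficient vanishes. The second is constant, and it vanishes because the density integrates to one. The third equals $c\,g$ for some $c$.

It follows that $\mathbb Eg/\eta^3\to cv_n$. On the other hand, $\mathbb EH(\Pi B)=(n-1)(n-2)\kappa_3/n$. Equation (4) and dominated convergence then give $\mathbb Eg/\eta^3\to\beta_n\kappa_3$. ∎

## 6. Results

### 6.1. False Positives

**Theorem 1.** For every $N$, $n\ge3$ and $\lambda$, the one-direction rule has a false-positive rate of at most $\alpha$ on $\mathcal G_\uparrow$. This class contains all twelve simulated settings of [1]. The two-direction rule has the same bound on $\mathcal G_\uparrow\cup\mathcal G_\downarrow$. This union contains the audited graded family at all parameter values with positive spreads.

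*Proof.* Take a generator in $\mathcal G_\uparrow$ and condition on the concept effects. For $j<k$, Lemma 1(a) gives

$$g_{cj}\le g':=g(T_{ck}(Z_{cj})).\tag{5}$$

The variable $g'$ is an independent copy of $g_{ck}$. Since $\psi$ is nondecreasing and odd,

$$\mathbb E\psi(\lambda(g_{cj}-g_{ck}))\le\mathbb E\psi(\lambda(g'-g_{ck}))=0.$$

The factors of $E_{\rm fall}$ use disjoint cells, so they are independent. Hence $\mathbb EE_{\rm fall}\le1$, and Markov's inequality applies. Reflecting the data gives $\mathbb EE_{\rm rise}\le1$ on $\mathcal G_\downarrow$. The minimum therefore has mean at most one on the union.

The normal members, and the skew member with constant shape, have affine $T_{ck}$. For the general skew member, take $Z$ normal and let $T_{ck}$ be an increasing affine function of $F_{\zeta(k)}^{-1}\circ\Phi$. As $\zeta(k)$ is monotone, Lemma 1(b) places it in one of the two classes. ∎

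### 6.2. Detection

**Theorem 2.** Let the cells follow (1), with arbitrary locations and scales.

(a) Suppose $A_0=0$ and $0<A_j<1/2\le A_k$ for some doses $j<k$. Put $m=m_n(A_j,\delta_j)$. Use $\mathcal P_{\rm fall}=\{(j,k)\}$, $\mathcal P_{\rm rise}=\{(0,j)\}$ and $\lambda=5m/(32n)$. The two-direction rule misses with probability at most $2\alpha^{-1/2}\exp\{-Nm^2/(26n)\}$.

(b) At the audited design, the guarantees of Table 2 hold. The occupancies may vary between concepts within the stated ranges.

**Table 2.** Proved rates with 64 concepts and 24 trials per cell.

| | One-direction rule | Two-direction rule |
|---|---|---|
| Separation | 2 | 3 |
| Occupancies | $A_1,A_2,1-A_6,1-A_8\in[0.09,0.27]$ | $A_0=0$; $A_2,1-A_4\in[0.1,0.2]$; $A_8\ge0.999$ |
| A logistic example | Threshold 4, steepness 0.55 | Threshold 3, steepness 1.5 |
| $\mathcal P_{\rm fall}$ | $(1,8),(2,6)$ | $(2,4)$ |
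| $\mathcal P_{\rm rise}$ | Not used | $(0,2),(4,8)$ |
| $\lambda$ | $5/14$ | $1/4$ |
| False-positive rate | $\le0.003$ | $\le0.05$ |
| Detection rate | $\ge0.947$ | $\ge0.91$ |

*Proof.* We first show that, for all real $y$,

$$\{1+\psi(y)\}^{-1/2}\le1-\tfrac12y+\tfrac25y^2.\tag{6}$$

For $|y|\le1/2$ put $c=1/(1+\sqrt{1+y^2})$, which lies in $[2/5,1/2]$. The square of the left side is $1-y+y^2-cy^3$. The square of the right side exceeds it by

$$y^2\bigl\{\tfrac1{20}+\tfrac4{25}y^2+(c-\tfrac25)y\bigr\}\ge0.$$

For $y<-1/2$ the left side is constant, and the right side grows as $y$ decreases. For $y>1/2$ the left side is below $0.832$, and the right side is at least $27/32$. This proves (6).

Condition on the concept effects. Markov's inequality for $E_{\rm fall}^{-1/2}$ gives

$$\Pr(E_{\rm fall}<1/\alpha)\le\alpha^{-1/2}\prod_W\bigl(1-\tfrac12\lambda\,\mathbb EW+\tfrac25\lambda^2\,\mathbb EW^2\bigr),\tag{7}$$

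where $W$ runs over the contrasts used. The same bound holds for $E_{\rm rise}$.

(a) Lemma 2 gives $\mathbb EW\ge m$ for both pairs, and $W^2\le4n$. Each factor in (7) is at most $1-5m^2/(128n)$. A union bound finishes the proof.

(b) As functions of $pq$, the numerator of (3) is concave and the denominator is convex. A positive lower bound on $m_n$ at both ends of an interval of $p$ therefore holds throughout it.

*First column.* We have $m_{24}(0.09,2)>0.2509$ and $m_{24}(0.27,2)>0.2512$. So each contrast has mean $x\ge1/2$. Its two cells are independent, and their mean skewnesses have opposite signs. Lemma 3 gives $\mathbb EW^2\le3/4+x^2/2$ and $x\le2\sqrt{3/8}$. The resulting bound on the factor decreases in $x$ over this range, and it equals $107/112$ at $x=1/2$. The miss probability is at most

$$0.003^{-1/2}(107/112)^{128}<0.053.$$

*Second column.* Both $m_{24}(0.1,3)$ and $m_{24}(0.2,3)$ exceed $0.55$. For the pair $(2,4)$ we get $1.1\le x\le2$ and $\mathbb EW^2\le2+x^2/2$. Its factor is at most $0.9277$.

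At doses 0 and 8, all trials share one state with probability at least $0.976$. Lemmas 2 and 3 give $-0.024\le\mathbb Eg\le0$ and $\mathbb Eg^2\le v_{24}+0.024<0.22$ there, with $\mathbb Eg=0$ at dose 0. Both rising contrasts thus have $\mathbb EW\ge0.52$ and $\mathbb EW^2\le1.22$. Their factors are at most $0.9655$. The miss probability is at most

$$0.05^{-1/2}(0.9277^{64}+0.9655^{128})<0.09.\qquad∎$$

Every cell in the first column has a log-concave density.

### 6.3. The Interval

**Theorem 3.** Let $\mathcal P_{\rm fall}$ contain $M$ pairs. Under every generator with independent concepts, the interval

$$\bar\Delta\pm\frac{0.963\,M}{nK}\sqrt{\frac{\log(2/\gamma)}{2N}}$$

contains $\theta$ with probability at least $1-\gamma$. On $\mathcal G_\uparrow$, $\theta\le0$.

*Proof.* Each term $\log(1+\psi)$ lies in an interval of length $\log\{(\sqrt5+1)/(\sqrt5-1)\}<0.963$. So $\bar\Delta$ is a mean of $N$ independent scores, each with range at most $0.963M/(nK)$. Hoeffding's inequality gives the coverage. By Jensen's inequality and the proof of Theorem 1, $\mathbb E\log E_{\rm fall}\le0$ on $\mathcal G_\uparrow$. ∎

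At the audited design with $M=2$, the 95% interval has half-width below $0.002$ nat per trial. The worst failure in [1] arose when concepts differed widely in scale. Here a concept's scale cancels from its score exactly.

### 6.4. The Best Possible Detection Rate

Fix $n$, the doses and the occupancies. Let $N\to\infty$ with $\delta_k=d_kN^{-1/6}$. Define the *skewness profile* by $a_k=d_k^3A_k(1-A_k)(1-2A_k)$. Let $b$ be the Euclidean projection of $a$ onto the cone of nondecreasing vectors. Suppose $w=a-b\ne0$.

We use the following theorem of Vlassis and Thomas [15], restated in [4, Section 2]. Let $X_1,\dots,X_N$ be independent and nonnegative, with means at most one. Let $e_0,\dots,e_N$ be independent standard exponential variables. Then Gaffke's statistic

$$p_G=\Pr\nolimits_e\Bigl\{\sum_{c=1}^N(X_c-1)e_c\le e_0\Bigr\}$$

satisfies $\Pr(p_G\le\alpha)\le\alpha$. The inner probability holds the data fixed.

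The *efficient variant* sets $W_c=\sum_kw_kg_{ck}$ and $X_c=1+W_c/(\sqrt n\sum_k|w_k|)$. It decides two-state if $p_G\le\alpha$.

**Theorem 4.** The efficient variant has a false-positive rate of at most $\alpha$ on $\mathcal G_\uparrow$ for every $N$. Whatever the cell locations and scales, its detection rate tends to

$$\Phi\bigl(\beta_n|w|/\sqrt{v_n}-\Phi^{-1}(1-\alpha)\bigr).\tag{8}$$

Conversely, take any sequence of tests with level $\alpha$ for independent skew-normal trials with nondecreasing shape and arbitrary cell locations and scales. Their detection rate, minimized over the locations and scales in (1), has limit superior at most (8).

*Proof.* Projection onto a cone gives $\langle w,a\rangle=|w|^2$, and $\langle w,x\rangle\le0$ for every nondecreasing $x$. On $\mathcal G_\uparrow$, the means $\mathbb Eg_{ck}$ are nondecreasing in $k$ by (5). So $X_c\ge0$ and $\mathbb EX_c\le1$, which proves the level.

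Under the alternative, the $W_c$ are bounded, independent and identically distributed. Lemma 4 gives $\sqrt N\,\mathbb EW_c\to\beta_n|w|^2$ and $\operatorname{Var}W_c\to v_n|w|^2$. Apply Lyapunov's central limit theorem to $N^{-1/2}\sum_cW_c(e_c-1)$ with the data fixed. The term $e_0/\sqrt N$ is negligible, so

$$p_G=\Phi\Bigl(-\frac{\sum_cW_c}{|w|\sqrt{Nv_n}}\Bigr)+o_P(1).$$

The central limit theorem for $\sum_cW_c$ now gives (8).

For the converse, let $\kappa_*>0$ be the third cumulant of $|\varepsilon|$, and put $\eta_k=(b_k/\kappa_*)^{1/3}N^{-1/6}$. With $\varepsilon'$ an independent standard normal variable, $\varepsilon+\eta_k|\varepsilon'|$ is skew-normal with shape $\eta_k$. These shapes are nondecreasing, so they define a null generator.

Both hypotheses are invariant under changes of location and scale in each cell. This group is amenable. By the Hunt–Stein theorem [18, Section 8.5], any test can be replaced by an invariant one with the same level and no smaller worst-case power. An invariant test sees only the directions, for which both hypotheses are simple.

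By Lemma 4, the likelihood ratio of one direction is

$$1+N^{-1/2}w_k(\beta_n/v_n)\,g_{ck}+O(N^{-2/3}).$$

Its null mean is exactly one. Expanding the logarithm shows that, under the null, the total log likelihood ratio converges to $\mathcal N(-s^2/2,s^2)$, where $s^2=\beta_n^2|w|^2/v_n$. The Neyman–Pearson lemma and Le Cam's third lemma bound the limiting power by (8). ∎

Allowing arbitrary noise thus costs no limiting power, even with three trials per cell. If $a$ is not monotone, we may run the variant against each of $\mathcal G_\uparrow$ and $\mathcal G_\downarrow$ and require both rejections. By a union bound, the limiting miss probability is at most twice the smallest worst-case value attainable by a test valid on both classes. In particular, order $\delta^{-6}$ concepts suffice.

This order is also necessary for tests that rely fully on the parametric family of [1].

**Theorem 5.** Take the audited two-state member with free occupancy at dose 0. Give it logistic $A_k$ at all doses, low mean 0, unit spread and constant separation $\delta$. If $N\delta^6\to0$, every test with level $\alpha$ on the audited graded family has a detection rate of at most $\alpha+o(1)$.

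*Proof.* Choose the skew member with location $\delta(2A_k-\frac12)$, scale $(1+\delta^2/4)^{1/2}$ and shape $-\sqrt{\pi/2}\,\delta(A_k-\frac12)$. Its location is logistic, and its shape is affine in its location, as that member requires. Its mean is $\delta A_k+O(\delta^3)$. Its variance is $1+\delta^2A_k(1-A_k)+O(\delta^4)$. Both agree with those of the two-state law up to $O(\delta^3)$.

Each of the two laws is an affine image of $\varepsilon+\eta B$, where $\eta=O(\delta)$ and $B$ is a centred Bernoulli or half-normal variable. Let $f_1$ be the density of this sum. Let $f_2$ be the density when $B$ is replaced by a centred normal $B'$ of equal variance. The standard Hermite expansion gives

$$\int\frac{(f_1-f_2)^2}{\phi}=\sum_{j\ge3}\frac{\eta^{2j}\{\mathbb EB^j-\mathbb E(B')^j\}^2}{j!}=O(\delta^6).$$

For small $\delta$ we have $f_2\ge\phi/2$. Each law is therefore within Hellinger distance $O(\delta^3)$ of the normal law with its own mean and variance. Those two normal laws are also $O(\delta^3)$ apart. The squared Hellinger distance between the laws of the complete datasets is thus $O(N\delta^6)$. Their total variation distance tends to zero. ∎

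### 6.5. Every Two-State Member

Skewness can miss a mixture whose occupancy never crosses one half, or whose spreads differ. A second statistic covers these cases. For four trials of a cell and an integer $t\ge1$, put

$$h_t=\cos\Bigl(t\log\frac{|Y_1-Y_2|}{|Y_3-Y_4|}\Bigr)-\operatorname{sech}\frac{\pi t}2 .$$

Define

$$E_4=\frac1K\sum_k\sum_{t\ge1}\sum_{j\ge2}2^{1-t-j}\prod_c\{1+2^{-j}h_t(Y_{ck})\},\qquad E_*=\tfrac12\min(E_{\rm fall},E_{\rm rise})+\tfrac12E_4 .$$

**Theorem 6.** The rule that decides two-state when $E_*\ge1/\alpha$ has a false-positive rate of at most $\alpha$ on the whole audited graded family, for every $N$.

Suppose instead that the concepts are identically distributed, and that trials at each dose are independent draws from a continuous law given the concept effects. Suppose that at some dose, with positive probability, this law is a mixture of two normal laws with distinct means and positive weights. Then the detection rate tends to one as $N\to\infty$.

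*Proof.* Given the concept effects, put $M(t)=\mathbb E|Y_1-Y_2|^{it}/\mathbb E|\varepsilon|^{it}$. We have $\bigl|\mathbb E|\varepsilon|^{it}\bigr|^2=|\Gamma(\frac{1+it}2)|^2/\pi=\operatorname{sech}(\pi t/2)$. Independence of the two differences gives

$$\mathbb Eh_t=\{|M(t)|^2-1\}\operatorname{sech}(\pi t/2).\tag{9}$$

*Graded cells.* Suppose $Y_1-Y_2$ has the law of $S\varepsilon$, with $S>0$ independent of $\varepsilon$. Then $|M(t)|=|\mathbb ES^{it}|\le1$. Normal cells have this property.

Skew-normal cells have it too. The difference of two independent standard half-normal variables has density $2\sqrt2\,\phi(x/\sqrt2)\,\Phi(-|x|/\sqrt2)$. Craig's formula [19] states that

$$\Phi(-|z|)=\frac1\pi\int_0^{\pi/2}\exp\{-z^2/(2\sin^2\vartheta)\}\,d\vartheta .$$

That density is therefore a mixture of centred normal densities. Rescaling and adding an independent centred normal variable preserve this property.

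By (9), $\mathbb Eh_t\le0$ throughout the audited graded family. The factors in $E_4$ are positive and its weights sum to one, so $\mathbb EE_4\le1$. With the proof of Theorem 1, $\mathbb EE_*\le1$.

*Two-state cells.* With probability $p^2+q^2$ the two trials share a state, and their difference is centred normal. Otherwise its absolute value is a multiple of $|\varepsilon+x|$, for some $x>0$. Hence

$$|M(t)|\ge2pq\,|u_t(x)|-1,\qquad u_t(x)=\mathbb E|\varepsilon+x|^{it}/\mathbb E|\varepsilon|^{it}.$$

We show that $|u_t(x)|\to\infty$. The function $\mathbb E|x+\sqrt s\,\varepsilon|^{it}$ solves the heat equation, and it is homogeneous of degree $it$ in $(x,\sqrt s)$. At $s=1$ these facts give

$$u_t''+xu_t'=it\,u_t,\qquad u_t(0)=1,\quad u_t'(0)=0.$$

It follows that $(|u_t|^2)''+x(|u_t|^2)'=2|u_t'|^2\ge0$. So $|u_t|$ is nondecreasing on $[0,\infty)$.

The rescaled function $y(r)=u_t(r/\sqrt t)$ solves $y''+(r/t)y'=iy$. By continuous dependence on the coefficients, it converges to $\cosh(e^{i\pi/4}r)$ as $t\to\infty$. Monotonicity then gives $\liminf_t|u_t(x)|\ge\sinh(r/\sqrt2)$ for every $r>0$. Thus $|M(t)|\to\infty$.

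By Fatou's lemma, the mean of $|M(t)|^2$ over the concept effects also tends to infinity. By (9), the unconditional mean of $h_t$ is positive for some $t$. As $h_t$ is bounded, $\mathbb E\log(1+2^{-j}h_t)>0$ for some $j$. By the strong law, the corresponding product in $E_4$ tends to infinity almost surely. ∎

The combined rule also keeps the two-direction bounds of Theorem 2, with the miss bound multiplied by $\sqrt2$.

## 7. Discussion

### 7.1. What the Results Establish

The audit in [1] required a false-positive rate of about 0.05 or less, coverage of at least 0.90 and a detection rate of at least 0.8. The two-direction rule meets the first two requirements at every graded setting. It meets the third at the audited design size for the alternatives in the second column of Table 2. The false-positive and coverage guarantees need no new calibration when the number of concepts, the cell size or the noise law changes.

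### 7.2. Limits of the Results

(i) The procedure and its estimand differ from those of [1]. Theorem 3 does not repair the original interval for the original estimand. Our interval is conservative, and it may contain zero when step 3 decides two-state.

(ii) The alternatives of Table 2 are not the twelve simulated two-state settings of [1]. We do not claim to match the count of 599 of 600 there. A parametric procedure that also uses the means and variances may detect more often. Theorem 4 tunes its contrast to a declared profile. Theorem 6 gives no sample size for its four-trial part, which may need very many concepts.

(iii) A two-state decision rejects the declared graded class. It does not count the states, and an inconclusive outcome is not evidence of a continuum.

(iv) The classes do not cover every threshold that varies from trial to trial beneath additive noise. No useful test can cover them all. The response $\delta/(1+e^{-\kappa(k-\tau)})+\varepsilon$, with a logistic trial threshold $\tau$, converges in total variation to (1) as $\kappa\to\infty$. We also make no claim for the EEG latency models of [1].

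(v) The results concern distributions of responses. They do not show that either system has access or experience.

## 8. Conclusion

The error rates of the transferred two-state test were known at a finite list of simulated settings, and its interval failed at half of the graded ones. Comparing cell shapes within each concept gives a false-positive bound on the whole graded family and on a nonparametric class around it. It also gives an interval with guaranteed coverage, explicit detection rates at the audited design, and optimal limiting power for weak mixtures. Running the procedure on the archived generators and on real activations is further work.
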